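\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{thmtools, thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bt}{b_1^{(2)}}

\title{Minimal Growth Rates of Groups of Positive Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

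\begin{document}
\begin{abstract}
We determine the least exponential growth rate of a one-relator group. More generally, we show that if a group other than $\Z$, $\Z^2$ and the Klein bottle group has a finite presentation with more generators than relators, then either it is the trefoil group, whose minimal growth rate is $\sqrt2$, or its minimal growth rate is at least the golden ratio. The second constant is also attained. The main step is a sharp lower bound for growth in terms of the first $L^2$-Betti number of the commutator subgroup. This bound also gives the minimal growth rate of $C_2*C_q$ for every $q$, and the least growth rate of a knot group of any given genus.
\end{abstract}
\maketitle

\section{Introduction}
The study of lower bounds for growth that hold for all generating sets of a group at once goes back to Gromov \cite[Chapter~5]{Gromov}, and was developed by Grigorchuk and de la Harpe \cite{GH97}. It concerns the following invariant.

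\begin{definition}
Let $G$ be a group with a finite generating set $S$, and let $B(R)$ be the ball of radius $R$ about the identity in the word metric. The \emph{growth rate} of $G$ with respect to $S$ and the \emph{minimal growth rate} of $G$ are
\[\omega(G,S)=\lim_{R\to\infty}|B(R)|^{1/R}\qquad\text{and}\qquad\Omega(G)=\inf_S\,\omega(G,S).\]
\end{definition}

The \emph{deficiency} of a finite presentation is the number of generators minus the number of relators. Gromov conjectured that a group with a presentation of deficiency $d\geq2$ satisfies $\Omega(G)\geq 2d-1$. This was proved by Wilson \cite{Wilson}, and free groups show that it cannot be improved.

For $d=1$ the inequality says nothing. Yet this case contains the two-generator one-relator groups, the knot groups, and the mapping tori of automorphisms of finitely generated free groups. The following estimates are known.

\begin{itemize}
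\item \textbf{\textit{One-Relator Groups:}} Grigorchuk and de la Harpe proved that a one-relator group of exponential growth satisfies $\Omega(G)\geq 2^{1/4}$ \cite{GH01}. Fujiwara, Kim and Tanaka have recently obtained estimates for one-relator presentations with at least three generators \cite[Corollary~1.5]{FKT}, where the deficiency is at least two.
\item \textbf{\textit{Splittings:}} Bucher and de la Harpe obtained uniform bounds for amalgams and HNN extensions from their actions on trees \cite{BH}. Mann showed that the golden ratio $\varphi=(1+\sqrt5)/2$ is a lower bound for HNN extensions that are not semidirect products \cite{Mann}. Bucher and Talambutsa showed that no free product has minimal growth rate strictly between $\sqrt2$ and $\varphi$ \cite{BT16}.
\item \textbf{\textit{Free-by-Cyclic Groups:}} The Bass--Serre tree of a semidirect product $F_n\rtimes\Z$ is a line, and gives no information. For $n\geq2$ one finds a free subgroup generated by short elements of $F_n$, which leads to the bound $3^{1/6}$ (see \cite{BC}).
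\end{itemize}

To our knowledge the optimal constant has remained unknown, both for one-relator groups and for groups of deficiency one. Our first theorem finds it, identifies the only group that attains it, and finds the next value as well. We say that a group has \emph{positive deficiency} if one of its finite presentations does, and for $q\geq 2$ we write
\[T_q=\langle x,y\mid x^2=y^q\rangle.\]
Thus $T_3$ is the group of the trefoil knot.

\begin{restatable}{theorem}{thmgap}\label{thm:gap}
Let $G$ be a group of positive deficiency. Then exactly one of the following holds.
\begin{enumerate}
\item $G$ is isomorphic to $\Z$, $\Z^2$ or the Klein bottle group, and $\Omega(G)=1$.
\item $G\cong T_3$, and $\Omega(G)=\sqrt2$.
\item $\Omega(G)\geq\varphi$.
\end{enumerate}
Moreover, $\Omega(T_4)=\varphi$.
\end{restatable}

A one-relator group is cyclic or has positive deficiency, so the best constant in the theorem of Grigorchuk and de la Harpe is $\sqrt2$.

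Wilson's inequality is a special case of the inequality $\Omega(G)\geq 2\bt(G)+1$, where $\bt$ denotes the first $L^2$-Betti number (see \cite{LPV}). For the groups that cause difficulty in Theorem~\ref{thm:gap} this number vanishes, and our second theorem uses the $L^2$-Betti number of the commutator subgroup in its place. For $2\leq q\leq\infty$ let
\[f_q(t)=\sum_{1\leq j<q}t^{1+\lceil j/2\rceil}=t^2+t^2+t^3+t^3+\cdots,\]
and let $\alpha_q$ be the unique positive number with $f_q(1/\alpha_q)=1$. These numbers increase with $q$:
\[\alpha_2=1,\quad\alpha_3=\sqrt2,\quad\alpha_4=\varphi,\quad\alpha_5=1.769\ldots,\quad\alpha_\infty=\lim_{q\to\infty}\alpha_q=2.\]
Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$.

\begin{restatable}{theorem}{thmbetti}\label{thm:betti}
Let $G$ be a finitely generated non-abelian group whose commutator subgroup is locally indicable, and let $b=\bt([G,G])$. Then $\Omega(G)\geq\alpha_{b+2}$.
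\end{restatable}

Here $b$ is a non-negative integer or is infinite, and the bound is attained for every such $b$. In particular we obtain exact values. Let $C_q$ be the cyclic group of order $q$. The number $\Omega(C_2*C_q)$ was computed by Mann for $q=3,4$ \cite{Mann}, and Talambutsa computed both $\Omega(C_2*C_q)$ and $\Omega(T_q)$ when $q$ is a prime power \cite{Talambutsa}. We remove the restriction on $q$.

\begin{restatable}{corollary}{corexact}\label{cor:exact}
For every integer $q\geq2$ we have $\Omega(C_2*C_q)=\Omega(T_q)=\alpha_q$, and in both groups the infimum is attained by the standard pair of generators.
\end{restatable}

The commutator subgroup in Theorem~\ref{thm:betti} need not be finitely generated, so the theorem applies to knots whether or not they are fibred.

\begin{restatable}{corollary}{corknot}\label{cor:knot}
Let $G$ be the group of a knot of genus $g\geq1$ in $S^3$. Then $\Omega(G)\geq\alpha_{2g+1}$, and equality holds for the $(2,2g+1)$-torus knot.
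\end{restatable}

Di Cerbo showed that the growth rates of closed $3$-manifold groups of exponential growth are bounded away from $1$ \cite{DiCerbo}. In Corollary~\ref{cor:mfd} we show that the constants $\sqrt2$ and $\varphi$ of Theorem~\ref{thm:gap} are also the two smallest minimal growth rates greater than $1$ among compact orientable $3$-manifolds with positive first Betti number.

The proof of Theorem~\ref{thm:betti} has two parts. A count of edges in a forest shows that a free generator of length $2\ell$ can be charged only its half-length $\ell$ (Lemma~\ref{lem:forest}). We then show that each unit increase in half-length provides two more free generators in $[G,G]$, until $b+1$ of them have been found (Proposition~\ref{prop:rank}).

We do not determine the values above $\varphi$. They are not all of the form $\alpha_q$, since the Baumslag--Solitar group $\operatorname{BS}(1,2)$ has minimal growth rate $1.695\ldots$ \cite{BT17}.

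\begin{question}
Which groups of positive deficiency satisfy $\Omega(G)<2$? Are the only non-cyclic knot groups among them those of the $(2,q)$-torus knots?
\end{question}

\section{Preliminaries}
\subsection{Growth Rates}
Throughout this section $G$ is an infinite group, $S$ is a finite generating set, $|g|$ denotes word length and $\omega=\omega(G,S)$. We set $B(R)=\emptyset$ for $R<0$. For $0<t<1/\omega$ both $\sum_{g\in G}t^{|g|}$ and $\sum_{R}|B(R)|t^R$ converge. Note also that $\Omega(G)\geq\Omega(Q)$ for every quotient $Q$ of $G$.

All of our upper bounds for exact values come from one example.

\begin{example}\label{ex:standard}
Let $2\leq q<\infty$. Every element of $C_2*C_q=\langle x,y\mid x^2,y^q\rangle$ is uniquely of the form
\[y^{j_0}(xy^{j_1})\cdots(xy^{j_k})x^\epsilon,\]
where $k\geq0$, $\epsilon\in\{0,1\}$, $0\leq j_0<q$ and $0<j_i<q$ for $i\geq1$. Its length is the sum of the lengths of the displayed factors. Since $|xy^j|=1+\min\{j,q-j\}$, we have $\sum_{0<j<q}t^{|xy^j|}=f_q(t)$. The growth series is therefore the product of $1/(1-f_q(t))$ with a polynomial with positive coefficients, and $\omega(C_2*C_q,\{x,y\})=\alpha_q$. The same calculation gives the value $\alpha_\infty=2$ for $C_2*\Z$.

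The kernel of the projection $T_q\to C_2*C_q$ is $\langle x^2\rangle$, and the homomorphism $T_q\to\Z$ with $x\mapsto q$ and $y\mapsto2$ is injective on this kernel. Hence the projection is at most $(2qR+1)$-to-one on $B(R)$, and $\omega(T_q,\{x,y\})=\alpha_q$ as well.
\end{example}

The next lemma is the usual source of the golden ratio in this subject (see \cite{Mann, BT16}).

\begin{lemma}\label{lem:semigroup}
Let $x,y\in S\cup S^{-1}$ and $\epsilon\in\{1,-1\}$. If $x$ and $yx^\epsilon y^{-1}$ freely generate a free semigroup, then $\omega\geq\varphi$.
\end{lemma}
\begin{proof}
The elements $x^iyx^{\epsilon j}y^{-1}$ with $i,j\geq1$ freely generate a free semigroup, and have lengths at most $i+j+2$. Let $0<t<1/\omega$ and put $P=\sum_{i,j\geq1}t^{i+j+2}=t^4/(1-t)^2$. Then $\sum_{k\geq1}P^k\leq\sum_{g\in G}t^{|g|}<\infty$. So $P<1$, which means that $t+t^2<1$, or $t<1/\varphi$.
\end{proof}

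\subsection{Groups Acting on Trees}
Our basic estimate refines the count that proves the isoperimetric inequality for free groups. Forests are used in a related way in \cite{LPV}. The refinement is to index each edge by its midpoint.

\begin{lemma}\label{lem:forest}
Suppose that $h_1,\ldots,h_r\in G$ freely generate a free subgroup, and that $\ell_1,\ldots,\ell_r$ are positive integers with $|h_i|\leq2\ell_i$. Then
\[\sum_{i=1}^r\omega^{-\ell_i}\leq1.\]
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the graph with vertex set $G$ that has, for each $i$ and each $g\in G$, an edge $(i,g)$ from $g$ to $h_ig$. Each component of $\mathcal F$ is a copy of the Cayley tree of $\langle h_1,\ldots,h_r\rangle$, so $\mathcal F$ is a forest.

Write $h_i=u_iv_i^{-1}$ with $|u_i|,|v_i|\leq\ell_i$. If $g\in B(R-\ell_i)$, then the edge $(i,v_ig)$ joins $v_ig$ to $u_ig$, and both of these lie in $B(R)$. Distinct pairs $(i,g)$ give distinct edges. A finite forest has no more edges than vertices, so
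\[\sum_{i=1}^r|B(R-\ell_i)|\leq|B(R)|\qquad\text{for all }R\in\Z.\]
For $0<t<1/\omega$, multiply by $t^R$, sum over $R$, and divide by $\sum_R|B(R)|t^R$. This gives $\sum_it^{\ell_i}\leq1$, and we let $t$ tend to $1/\omega$.
\end{proof}

We also need two standard results, which we state without proof.

\begin{lemma}\cite{BH}\label{lem:BH}
Let $g$ and $h$ be hyperbolic automorphisms of a simplicial tree with distinct axes. Then one of the four pairs $(g^{\pm1},h^{\pm1})$ freely generates a free semigroup.
\end{lemma}

\begin{theorem}\cite[Theorem~A]{BS}\label{thm:BS}
Let $G$ be finitely presented and let $\chi\colon G\to\Z$ be surjective. Then $G$ is an HNN extension of a finitely generated subgroup of $\ker\chi$, with a stable letter on which $\chi$ takes the value $1$.
\end{theorem}

The following is a case of Mann's bound for HNN extensions \cite{Mann}. Its proof is short, so we give it.

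\begin{corollary}\label{cor:notfg}
Let $G$ be finitely presented and let $\chi\colon G\to\Z$ be surjective. If $\ker\chi$ is not finitely generated, then $\Omega(G)\geq\varphi$.
\end{corollary}
\begin{proof}
Let $T$ be the Bass--Serre tree of the splitting in Theorem~\ref{thm:BS}. If $T$ were a line, then both associated subgroups would equal the base group, which would then equal $\ker\chi$. So $T$ is not a line. As $G$ is transitive on edges, it preserves no line in $T$.

Any generating set $S$ contains an element $x$ with $\chi(x)\neq0$. This element is hyperbolic, because vertex stabilisers lie in $\ker\chi$. Some $y\in S$ does not preserve the axis of $x$, so $x$ and $yxy^{-1}$ have distinct axes. Lemmas~\ref{lem:BH} and~\ref{lem:semigroup} now give $\omega(G,S)\geq\varphi$.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2}-Betti Numbers}
We refer to \cite{Luck} for the general theory. A free group of rank $n$ has $\bt=n-1$ for $1\leq n\leq\infty$, and the fundamental group of a closed orientable surface of genus $g\geq1$ has $\bt=2g-2$. All of these groups are locally indicable.

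For a countable group $N$, let $\D(N)$ be the division closure of $\CC N$ in the algebra of operators affiliated to the von Neumann algebra of $N$. This construction is canonical, so every automorphism of $N$ extends to $\D(N)$. Jaikin-Zapirain and L\'opez-\'Alvarez proved the strong Atiyah conjecture for locally indicable groups. We use their theorem in the following form, whose equivalence with the conjecture is due to Linnell (see \cite[Chapter~10]{Luck}).

\begin{theorem}\cite{JL}\label{thm:atiyah}
If $N$ is a countable locally indicable group, then $\D(N)$ is a division ring and $\bt(N)=\dim_{\D(N)}H_1(N;\D(N))$.
\end{theorem}

\section{Groups with Locally Indicable Commutator Subgroup}
This section contains the proof of Theorem~\ref{thm:betti} and of its two corollaries.

\subsection{Closed Subgroups}
Let $N$ be a non-trivial countable locally indicable group. Write $\D=\D(N)$, let $I$ be the augmentation ideal of $\CC N$, and consider the left $\D$-vector space $V=\D\otimes_{\CC N}I$. It is spanned by the vectors $d(h)=1\otimes(h-1)$ for $h\in N$, and these satisfy
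\begin{equation}\label{eq:cocycle}
d(hk)=d(h)+h\,d(k),\qquad d(h^{-1})=-h^{-1}d(h).
\end{equation}
The natural map $V\to\D$ sends $d(h)$ to $h-1$. So $d(h)\neq0$ when $h\neq1$, and the map is onto. Its kernel is $H_1(N;\D)$, and therefore
\begin{equation}\label{eq:dim}
\dim_\D V=\bt(N)+1.
\end{equation}

\begin{definition}
For $X\subseteq N$ put
\[\rho(X)=\dim_\D\Span d(X)\qquad\text{and}\qquad\cl(X)=\{h\in N\mid d(h)\in\Span d(X)\}.\]
By \eqref{eq:cocycle} the set $\cl(X)$ is a subgroup, and clearly $\rho(\cl(X))=\rho(X)$. We call a subgroup $H\leq N$ \emph{closed} if $\cl(H)=H$.
\end{definition}

\begin{remark}
These are versions of the $L^2$-independence and $L^2$-closure studied by Antol\'in and Jaikin-Zapirain \cite{AJ, Jaikin}. Linear algebra over a division ring is also the means by which free subgroups are found in \cite{Wilson}.
\end{remark}

\begin{lemma}\label{lem:closed}
The following hold.
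\begin{enumerate}
\item If $H\leq K$ are closed subgroups with $\rho(H)=\rho(K)<\infty$, then $H=K$.
\item If $\theta$ is an automorphism of $N$, then $\rho(\theta X)=\rho(X)$ and $\cl(\theta X)=\theta\cl(X)$ for all $X\subseteq N$.
\item If $d(h_1),\ldots,d(h_r)$ are linearly independent, then $h_1,\ldots,h_r$ freely generate a free group.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the two spans agree, so their preimages under $d$ agree. For (2), the automorphisms of $\D$ and $I$ induced by $\theta$ give a semilinear bijection of $V$ that sends $d(h)$ to $d(\theta h)$.

For (3), let $H=\langle h_1,\ldots,h_r\rangle$, and let $\Gamma$ be its Cayley graph, with an edge from $h$ to $hh_i$ for every $h\in H$ and every $i$. The group of $1$-chains of $\Gamma$ is $(\Z H)^r$. Since $\Z H\subseteq\D$, the map $(a_i)\mapsto\sum_ia_id(h_i)$ from this group to $V$ is injective. By \eqref{eq:cocycle} it sends the edge from $h$ to $hh_i$ to $d(hh_i)-d(h)$, so it vanishes on cycles. Thus $\Gamma$ has no non-zero $1$-cycles, and is a tree.
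\end{proof}

\subsection{Proof of Theorem~\ref{thm:betti}}
Let $G$ be a non-abelian group with a finite generating set $S$, and suppose that $N=[G,G]$ is locally indicable. Put $b=\bt(N)$, and for $\ell\geq2$ define
\[H_\ell=\cl\big(N\cap B(2\ell)\big),\qquad r_\ell=\rho(H_\ell).\]
Each $r_\ell$ is finite. We write ${}^gH=gHg^{-1}$. Conjugation by an element of $G$ is an automorphism of $N$, so Lemma~\ref{lem:closed}(2) applies to it.

\begin{proposition}\label{prop:rank}
For all $\ell\geq2$ we have $r_\ell\geq\min\{2\ell-2,\,b+1\}$.
\end{proposition}
\begin{proof}
Every $H_\ell$ contains the commutators of all pairs of elements of $S\cup S^{-1}$. Consequently, if $H_\ell$ is normal in $G$ then $H_\ell=N$, and $r_\ell=b+1$ by \eqref{eq:dim}. The proposition therefore follows by induction from two claims.

\medskip
\textbf{Claim 1:} \emph{If $r_2\leq1$, then $H_2$ is normal in $G$.}

Let $s\in S$. If $s$ is central then it normalises $H_2$. Otherwise there is $u\in S$ such that $c=sus^{-1}u^{-1}$ is non-trivial. Both $c$ and $s^{-1}cs=us^{-1}u^{-1}s$ are non-trivial elements of $H_2$. By Lemma~\ref{lem:closed}(1), each of them has closure $H_2$. Hence
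\[s^{-1}H_2s=s^{-1}\cl(\{c\})s=\cl(\{s^{-1}cs\})=H_2.\]

\medskip
\textbf{Claim 2:} \emph{If $r_{\ell+1}\leq r_\ell+1$, then $H_{\ell+1}$ is normal in $G$.}

Write $H=H_\ell$ and $K=H_{\ell+1}$. If $H$ is normal then $H=K=N$, so assume that it is not. Conjugation by $s\in S\cup S^{-1}$ increases lengths by at most two, so ${}^sH\leq K$.

First let $s\in S$ be a generator that does not normalise $H$. The subgroups $H$ and ${}^sH$ are distinct and closed, and have the same value of $\rho$. So ${}^sH\not\leq H$ by Lemma~\ref{lem:closed}(1), and $\rho(H\cup{}^sH)\geq r_\ell+1$. The same holds for $s^{-1}$. A second application of Lemma~\ref{lem:closed}(1) gives
\begin{equation}\label{eq:K}
K=\cl\big(H\cup{}^sH\big)=\cl\big({}^{s^{-1}}H\cup H\big).
\end{equation}
Conjugation by $s$ carries the last of these expressions to the middle one. Thus ${}^sK=K$.

Now let $u\in S$ be a generator that normalises $H$, and choose $s\in S$ that does not. We have $us=suc$, where $c=u^{-1}s^{-1}us$ belongs to $H$. It follows that ${}^{us}H={}^{su}H={}^sH$, and by \eqref{eq:K}
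\[{}^uK=\cl\big({}^uH\cup{}^{us}H\big)=\cl\big(H\cup{}^sH\big)=K.\]
So every generator normalises $K$.
\end{proof}

We recall the statement of the theorem before proving it.

\thmbetti*
\begin{proof}
Fix a finite generating set $S$ and an integer $q$ with $2\leq q\leq b+2$. For $1\leq j<q$ put $\ell_j=1+\lceil j/2\rceil$. By Proposition~\ref{prop:rank},
\[r_{\ell_j}\geq\min\{2\lceil j/2\rceil,\,b+1\}\geq j.\]
We may therefore choose, one after another, elements $h_j\in N\cap B(2\ell_j)$ such that $d(h_j)$ is not in the span of $d(h_1),\ldots,d(h_{j-1})$. By Lemma~\ref{lem:closed}(3), the elements $h_1,\ldots,h_{q-1}$ freely generate a free group. Lemma~\ref{lem:forest} now says that $f_q(1/\omega(G,S))\leq1$, so $\omega(G,S)\geq\alpha_q$. If $b$ is finite we take $q=b+2$, and otherwise we let $q$ tend to infinity.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:betti}}
We begin with the exact values.

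\corexact*
\begin{proof}
The commutator subgroup of $C_2*C_q$ is free of rank $q-1$, so it has $\bt=q-2$. Theorem~\ref{thm:betti} gives $\Omega(T_q)\geq\Omega(C_2*C_q)\geq\alpha_q$. By Example~\ref{ex:standard} the standard generators of both groups have growth rate $\alpha_q$.
\end{proof}

This shows that Theorem~\ref{thm:betti} is sharp for every finite $b$. The group $C_2*\Z$, whose commutator subgroup is free of infinite rank, shows that it is sharp for $b=\infty$.

\begin{corollary}\label{cor:fibre}
Let $G=N\rtimes\Z$.
\begin{enumerate}
\item If $N$ is free of finite rank $n\geq2$, then $\Omega(G)\geq\alpha_{n+1}$. If in addition $[G,G]\neq N$, then $\Omega(G)\geq\alpha_{2n}$.
\item If $N$ is the fundamental group of a closed orientable surface of genus $g\geq2$, then $\Omega(G)\geq\alpha_{2g}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $[G,G]$ is a non-trivial normal subgroup of $N$. If it has infinite index then it is free of infinite rank, and $\Omega(G)\geq2$. If it has finite index $k$, then $\bt([G,G])$ equals $k(n-1)$ in case (1) and $k(2g-2)$ in case (2). Now apply Theorem~\ref{thm:betti}.
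\end{proof}

For knots we use two known results. Knot groups are locally indicable, by Howie and Short \cite{HS}. The second result is the theorem of Friedl and L\"uck that the twisted $L^2$-Euler characteristic computes the Thurston norm, which for knot exteriors reads as follows.

\begin{theorem}\cite{FL}\label{thm:FL}
Let $G$ be the group of a knot of genus $g\geq1$ in $S^3$. Then the $L^2$-Betti numbers of $[G,G]$ are finite, and their alternating sum is $1-2g$.
\end{theorem}

\corknot*
\begin{proof}
The group $[G,G]$ is infinite and has cohomological dimension at most two, so its $L^2$-Betti numbers vanish outside degrees one and two. By Theorem~\ref{thm:FL} we have $\bt([G,G])\geq2g-1$, and Theorem~\ref{thm:betti} gives the inequality. The $(2,2g+1)$-torus knot has genus $g$ and group $T_{2g+1}$, so equality holds for it by Corollary~\ref{cor:exact}.
\end{proof}

\section{Groups of Positive Deficiency}
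A group of positive deficiency maps onto $\Z$. We prove Theorem~\ref{thm:gap} by examining the kernel of such a map, and then treat $3$-manifold groups in the same way.

\subsection{Finitely Generated Kernels}
The following result comes from Kochloukova's solution of a conjecture of Rapaport Strasser.

\begin{theorem}\cite{Kochloukova}\label{thm:koch}
Let $G$ have positive deficiency, and let $N$ be a finitely generated normal subgroup with $G/N\cong\Z$. Then $N$ is free.
\end{theorem}

\begin{remark}
The conjecture concerned groups with abelianisation $\Z$, but that hypothesis is not needed. Since $N$ is finitely generated we have $\bt(G)=0$ \cite[Chapter~7]{Luck}. The complex of a presentation of positive deficiency is then aspherical, with Euler characteristic zero \cite{Hillman}. Kochloukova's theorem on groups with such a classifying space shows that $N$ is of type $\mathrm{FP}_2$. A normal subgroup of type $\mathrm{FP}_2$ and infinite index in a finitely generated group of cohomological dimension at most two is free, by a theorem of Bieri \cite{Bieri}.
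\end{remark}

Corollary~\ref{cor:fibre} will deal with all but a few kernels, and for those we use an affine action on the line.

\begin{lemma}\label{lem:affine}
Let $\chi\colon G\to\Z$ be surjective with kernel $N$. Suppose that $N/[N,N]\cong\Z^2$, and that the matrix $A$ by which $1\in\Z$ acts on $N/[N,N]$ has a real eigenvalue $\lambda$. If $S$ is a finite generating set of $G$ and some $x\in S\cup S^{-1}$ satisfies $|\lambda|^{\chi(x)}>2$, then $\omega(G,S)\geq\varphi$.
\end{lemma}
\begin{proof}
Choose a non-zero linear map $p\colon\R^2\to\R$ with $pA=\lambda p$. Then $G$ acts on $\R$ through its quotient $\Z^2\rtimes_A\Z$, with $(v,k)$ acting as $z\mapsto\lambda^kz+p(v)$. Some element acts as a non-trivial translation, so there is $y\in S$ that moves the unique fixed point of $x$. Thus $x$ and $yxy^{-1}$ act as $z\mapsto\mu z+\beta_0$ and $z\mapsto\mu z+\beta_1$, where $|\mu|>2$ and $\beta_0\neq\beta_1$.

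Positive words of different lengths in these two maps have different linear parts. The constant terms of two distinct positive words of the same length differ by $(\beta_1-\beta_0)\sum_i\epsilon_i\mu^i$, where the $\epsilon_i\in\{0,1,-1\}$ are not all zero. This is non-zero because $|\mu|>2$. So the two maps freely generate a free semigroup, and Lemma~\ref{lem:semigroup} applies.
\end{proof}

\begin{proposition}\label{prop:freebycyclic}
Let $G=N\rtimes\Z$, where $N$ is free of finite rank $n\geq2$. Then $G\cong T_3$ or $\Omega(G)\geq\varphi$.
\end{proposition}
\begin{proof}
Since $\alpha_4=\varphi$, Corollary~\ref{cor:fibre}(1) allows us to assume that $n=2$ and $[G,G]=N$. Let $\chi\colon G\to\Z$ be the projection, and let $A\in\operatorname{GL}_2(\Z)$ be as in Lemma~\ref{lem:affine}, with trace $\tau$ and determinant $\delta$. The cokernel of $A-1$ is $N/[G,G]$, which is trivial, so $\delta-\tau+1=\pm1$. Hence $(\delta,\tau)$ is one of $(1,1)$, $(1,3)$, $(-1,1)$ and $(-1,-1)$.

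\medskip
\textbf{Case 1, $(\delta,\tau)=(1,1)$:} The matrix $A$ makes $\Z^2$ a torsion-free module of rank one over the principal ideal domain $\Z[z]/(z^2-z+1)$. So $A$ is unique up to conjugacy in $\operatorname{GL}_2(\Z)=\operatorname{Out}(F_2)$, and $G$ is unique up to isomorphism. The trefoil is a fibred knot of genus one with Alexander polynomial $z^2-z+1$, so $G\cong T_3$.

\medskip
\textbf{Case 2, $(\delta,\tau)\neq(1,1)$:} Now $A$ has a real eigenvalue $\lambda$ with $|\lambda|\geq\varphi$. Let $S$ be a finite generating set, and put $\omega=\omega(G,S)$.

Suppose first that $N$ contains an element $h\neq1$ with $|h|\leq2$. The maximal cyclic subgroup $C$ of $N$ containing $h$ is not normal in $G$, so $sCs^{-1}\neq C$ for some $s\in S$. Then $h$ and $shs^{-1}$ are non-commuting elements of a free group, so they freely generate a free subgroup. Lemma~\ref{lem:forest} gives $\omega^{-1}+\omega^{-2}\leq1$, that is, $\omega\geq\varphi$.

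If there is no such $h$, then $\chi$ is injective on $B(1)$. Were its values on $B(1)$ to lie in $\{0,1,-1\}$, the group $G$ would be cyclic. So some $x\in S\cup S^{-1}$ has $\chi(x)\geq2$. Then $|\lambda|^{\chi(x)}\geq\varphi^2>2$, and $\omega\geq\varphi$ by Lemma~\ref{lem:affine}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
We now have all of the ingredients for our first theorem.

\thmgap*
\begin{proof}
Let $N$ be the kernel of a surjection $G\to\Z$. If $N$ is not finitely generated, then (3) holds by Corollary~\ref{cor:notfg}. Otherwise $N$ is free of some finite rank $n$, by Theorem~\ref{thm:koch}. If $n\leq1$ then $G$ is one of the three virtually abelian groups in (1). If $n\geq2$ then $G\cong T_3$ or (3) holds, by Proposition~\ref{prop:freebycyclic}.

Corollary~\ref{cor:exact} gives $\Omega(T_3)=\sqrt2$ and $\Omega(T_4)=\varphi$. The three alternatives are distinguished by the value of $\Omega(G)$, so only one of them can hold.
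\end{proof}

\subsection{3-Manifold Groups}
For $3$-manifolds, the fibration theorem of Stallings takes the place of Theorem~\ref{thm:koch}.

\begin{corollary}\label{cor:mfd}
Let $G$ be the fundamental group of a compact connected orientable $3$-manifold $M$ with positive first Betti number. Then $G$ is virtually nilpotent, or $G\cong T_3$, or $\Omega(G)\geq\varphi$.
\end{corollary}
\begin{proof}
Let $\chi\colon G\to\Z$ be surjective with kernel $N$. By Corollary~\ref{cor:notfg} we may assume that $N$ is finitely generated, and we may also assume that it is non-trivial. A non-trivial finitely generated normal subgroup of a non-trivial free product has finite index, so $G$ is freely indecomposable. It is also not cyclic. After capping off boundary spheres and discarding simply connected summands, we may therefore assume that $M$ is irreducible. Then $G$ is torsion-free, and by \cite{Stallings} the manifold $M$ fibres over the circle with a compact orientable fibre $\Sigma$ whose fundamental group is $N$.

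If $N$ is cyclic then $G$ is virtually abelian. If $N$ is free of rank at least two then Proposition~\ref{prop:freebycyclic} applies. If $\Sigma$ is closed of genus at least two then $\Omega(G)\geq\alpha_4=\varphi$, by Corollary~\ref{cor:fibre}(2). Finally suppose that $\Sigma$ is a torus, with monodromy $A\in\operatorname{SL}_2(\Z)$. If $|\operatorname{tr}A|\leq2$ then $G$ is virtually nilpotent. Otherwise $A$ has a real eigenvalue of modulus greater than $2$, and Lemma~\ref{lem:affine} applies to every finite generating set.
\end{proof}

The value $\varphi$ occurs here too, because $T_4$ is the fundamental group of a Seifert fibred space over the disc with exceptional fibres of orders $2$ and $4$.

Our last example shows that the bound $\sqrt2$ fails for presentations of deficiency zero, and for $3$-manifolds with vanishing first Betti number.

\begin{example}
The Brieskorn homology sphere $\Sigma(2,3,7)$ has fundamental group
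\[G=\langle x,y\mid x^2=y^3=(y^{-1}x)^7\rangle.\]
This maps onto the $(2,3,7)$-triangle group, so it has exponential growth. The element $z=x^2$ is central. Given a word of length at most $R$, first replace each $x^{-1}$ by $xz^{-1}$. Then apply free reductions and the substitutions
\[x^2\to z,\qquad y^{\pm2}\to y^{\mp1}z^{\pm1},\qquad (y^{-1}x)^7\to z\]
for as long as possible, moving all powers of $z$ to the front. Each of these steps reduces the number of letters $x$ and $y^{\pm1}$. The result has the form $z^kw$ with $|k|\leq2R$, where $w$ has length at most $R$, alternates between $x$ and $y^{\pm1}$, and does not contain $(y^{-1}x)^7$.

Cutting $w$ into blocks of fourteen letters shows that there are $O((2^7-1)^{R/14})$ such words. Hence $\Omega(G)\leq127^{1/14}<\sqrt2$.
\end{example}

\end{document}
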